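\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{pb}{Problem}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\dpp}{\mathbb{P}}
\newcommand{\dq}{\mathbb{Q}}

\title{Spectral varieties of commuting differential operators\\ without ellipticity}
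\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurke, Osipov and Zheglov completed the spectrum of a commutative ring of partial differential operators in $n$ variables by a unirational divisor $C$ and computed $(C^n)$. They assumed that the ring contains $n$ operators whose characteristic divisors do not meet. We drop all assumptions on the symbols and require only $n$ operators that are algebraically independent over the ring of functions. We prove that the divisor at infinity still exists, that the formula for $(C^n)$ becomes an inequality, and we describe all cases of equality. Unirationality persists if the symbols are non-degenerate, but it fails in general: every variety dominated by a product of curves is a divisor at infinity. In two variables every curve occurs.
\end{abstract}

\section{Introduction}

This paper deals with the behaviour at infinity of the spectrum of a commutative ring of partial differential operators (PDOs).

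In one variable the picture goes back to Burchnall and Chaundy \cite{BC}. The spectrum is a curve with one point at infinity, and the order of an operator is proportional to the order of its pole at this point. Krichever \cite{Kr} extended a part of this picture to rings in $n$ variables with constant algebraically independent principal symbols. Kurke, Osipov and Zheglov \cite[th.~2.1]{KOZ} proved the following. Let $B\subset D=k[[x_1,\ldots,x_n]][\partial_1,\ldots,\partial_n]$ be a commutative algebra which is \emph{elliptic}, that is, contains $n$ operators of positive order whose characteristic divisors have empty intersection. Then $B$ and $\gr B$ are finitely generated domains of dimension $n$, and $\Spec B$ is completed by one unirational ample $\dq$-Cartier divisor $C$. The module $L=D/\sum x_iD$ extends to a coherent sheaf $\cl$ on the completion, and
\begin{equation}\label{koz}
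(C^n)=\delta^n/\rk\cl ,
\end{equation}
where $\delta$ is the greatest common divisor of the orders of operators from $B$.

This theory was developed further in \cite{KZ}, \cite{KuZ}, \cite{Zh}, under ellipticity or quasi-ellipticity conditions on the highest terms. Less is known without such conditions. Braverman, Etingof and Gaitsgory \cite{BEG} studied the rank and the field of fractions of arbitrary quantum integrable systems on algebraic varieties; for formal coefficients they impose a finiteness condition. Kasman and Previato \cite{KP} found a maximal commutative ring of PDOs which is not finitely generated. Three questions remain.

1) Does the order of operators define a divisor at infinity when nothing is assumed about the symbols?

2) What replaces formula \eqref{koz}, and for which rings does this formula hold?

3) Must the divisor at infinity be unirational?

We answer them for every commutative ring containing $n$ operators that are algebraically independent over $k[[x_1,\ldots,x_n]]$. Some condition of this kind is unavoidable: if $n$ operators are algebraically independent over $k$ but do not satisfy it, then $L$ has rank zero (lemma \ref{indep}).

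The answer to the first question is positive. It rests on a statement about any number of commuting operators: if they are algebraically independent, then suitable polynomials in them have algebraically independent symbols (theorem \ref{symbols}). The answer to the second question is an inequality between the rank of the ring and its volume. It is an equality exactly when the symbols have asymptotically no common zeros (theorem \ref{main}). If $\gr B$ is finitely generated, this says that \eqref{koz} is \emph{equivalent} to ellipticity at the generic point of the polydisc, the rank being taken at the same point. These results are proved in section \ref{sec2}.

The answer to the third question depends on the number $\rho$ of symbols that are independent as functions of the momenta. The divisor $C$ is unirational if $\rho=n$ and uniruled if $\rho\ge2$. In section \ref{sec3} we show that, birationally, $Y\times\dpp^1$ occurs for every variety $Y$. We also show that for $\rho=1$ every variety dominated by a product of curves occurs. So $C$ can be an abelian variety or a variety of general type. Non-rational curves at infinity were known for rings of completed operators \cite{KuZ}; the operators here are scalar PDOs of finite order. For $n=2$ we obtain the full list of divisors at infinity, namely all curves. For $n\ge3$ we do not know whether every variety occurs (problem \ref{problem}).

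Appendix A contains the estimate from differential algebra on which theorem \ref{symbols} is based. Appendix B treats graded subalgebras of a polynomial ring that have maximal volume.

The ground field $k$ is of characteristic zero.

\section{The general construction}\label{sec2}

We fix the notation in section \ref{notation} and prove two preparatory results in sections \ref{secrank} and \ref{secsymb}. The main theorem is in section \ref{secmain}.

\subsection{Generalities}\label{notation}

Put $R=k[[x_1,\ldots,x_n]]$, $F=\Quot R$ and $\cd=F[\partial_1,\ldots,\partial_n]\supset D$. Let $\cd_m$ be the space of operators of order at most $m$, so that $\dim_F\cd_m=\binom{m+n}{n}$. We write $\sigma(Q)\in F[\xi]=F[\xi_1,\ldots,\xi_n]$ for the principal symbol of $Q\neq0$. Unmarked tensor products are taken over $k$. The field of constants of $F$ is $k$. The extension $F/k$ is regular, so $F\otimes A$ is a domain for every integral $k$-algebra $A$.

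For a commutative $k$-subalgebra $B\subset\cd$ put
$$
B_m=B\cap\cd_m,\qquad \gr B=\bigoplus B_m/B_{m-1}\subset F[\xi],\qquad \tilde B=\bigoplus B_ms^m\subset B[s].
$$
These rings are domains. The domain $B_F=F\otimes B$ acts on $\cd$ by $(f\otimes b)*Q=fQb$. The derivations $\partial_i$ act on $B_F$ through the first factor, and
\begin{equation}\label{leib}
\partial_i\cdot(g*Q)=\partial_i(g)*Q+g*(\partial_iQ),\qquad g\in B_F,\ Q\in\cd .
\end{equation}

\begin{defin}
Commuting operators $P_1,\ldots,P_n\in\cd$ are \emph{independent} if a relation $\sum f_\alpha P^\alpha=0$ with $f_\alpha\in F$ is possible only when all $f_\alpha$ vanish.
\end{defin}

\begin{lemma}\label{indep}
Commuting operators $P_1,\ldots,P_n$ are independent in each of the following cases.
\begin{enumerate}
\item Their symbols are algebraically independent over $F$. This holds if the orders are positive and the characteristic divisors do not meet.
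\item They lie in $D$ and are algebraically independent over $k$, and $L=D/\sum x_iD$ is not a torsion module over $k[P_1,\ldots,P_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the terms of highest order in $\sum f_\alpha P^\alpha$ cannot cancel. In the second case identify $k[P]$ with $k[\lambda]=k[\lambda_1,\ldots,\lambda_n]$ and take a non-zero $k[\lambda]$-linear map $\ell:L\to k(\lambda)$. The series $\psi=\sum\ell(\partial^\alpha)x^\alpha/\alpha!$ is non-zero, and $(Q\psi)(0)=\ell(Q)$ for all $Q\in D$. Hence $P_i\psi=\lambda_i\psi$. A relation $\sum f_\alpha P^\alpha=0$ with $f_\alpha\in R$ gives $(\sum f_\alpha\lambda^\alpha)\psi=0$ in $k(\lambda)[[x]]$, so it is trivial.
\end{proof}

\subsection{The rank}\label{secrank}

For algebraic coefficients the finiteness statements in the next lemma are contained in \cite[\S\S1,2]{BEG}.

\begin{lemma}\label{rank}
Let $B\subset\cd$ be a commutative $k$-algebra containing independent operators $P_1,\ldots,P_n$. Then $K=\Quot B$ is a finite extension of $k(P_1,\ldots,P_n)$, and $\cd$ is a torsion free $B_F$-module of finite rank. Moreover, $B_0=k$, and there is a finite-dimensional $k$-subspace $V\subset K$ with $B_m\subset V^m$ for all $m\ge1$.
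\end{lemma}

\begin{proof}
Identify $k[P]$ with $k[\lambda]$ and view $\cd$ as an $F[\lambda]$-module. By \eqref{leib} its torsion submodule $T$ is a left ideal. By independence $T$ meets $F[\lambda]*1$ only in zero. If $0\ne Q\in T$, then $T$ contains $\cd_{m-\ord Q}\,Q$, which has codimension $O(m^{n-1})$ in $\cd_m$. But $\cd_m$ contains at least $\varepsilon m^n$ monomials $P^\alpha$, for some fixed $\varepsilon>0$. Hence $T=0$. If $N$ elements of $\cd_c$ are linearly independent over $F[\lambda]$, then $N\varepsilon m^n\le\dim\cd_{m+c}$ for all $m$, which bounds $N$ independently of $c$. So $M=F(\lambda)\otimes_{F[\lambda]}\cd$ has finite dimension $N$ over $F(\lambda)$.

By \eqref{leib} the $\partial_i$ define a connection on $M$. An element $b\in B$ acts on $M$ by an endomorphism which commutes with this connection. The derivatives of its matrix are therefore commutators with this matrix, and the traces of all its powers lie in the field of constants $k(\lambda)$. By the Cayley--Hamilton theorem $b$ has degree at most $N$ over $k(\lambda)$. Hence $K/k(\lambda)$ is finite. The domain $F(\lambda)\otimes_{k(\lambda)}K$ is then a field, it equals $\Quot B_F$, and $M$ is a vector space over it. This proves the first sentence of the conclusion. In particular $F\otimes B_0\to F$ is injective, so $B_0=k$.

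Choose a basis $e_1=1,e_2,\ldots,e_N\in\cd_{c'}$ of $M$ over $F(\lambda)$. Choose $0\neq q\in F[\lambda]$ and $c\ge\deg q$ such that the coordinates of all $q*(\partial_ie_j)$ are polynomials of degree at most $c$. By \eqref{leib} and induction, the coordinates of elements of $\cd_m$ lie in $q^{-m}F[\lambda]_{\le cm}$. Apply this to the elements $e_jb$ with $b\in B_m$. The trace of $b$ on $M$ is a positive integer multiple of $\Tr b=\Tr_{K/k(\lambda)}b$, so
$$
q^{m+c'}\Tr b\in F[\lambda]_{\le c(m+c')} .
$$
Irreducible elements of $k[\lambda]$ remain prime in $F[\lambda]$. Therefore we may replace $q$ here by its largest divisor $q_0$ from $k[\lambda]$. Thus $\Tr B_m\subset V_0^{m+c'}$, where $V_0=q_0^{-1}k[\lambda]_{\le c}\ni1$. Take a basis $b_j\in B_{c''}$ of $K/k(\lambda)$ and the dual basis $b_j^*$. Since $b=\sum\Tr(bb_j)b_j^*$, the space $V=V_0^{1+c'+c''}\cdot(k+\sum kb_j^*)$ has the required property.
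\end{proof}

We call the rank $r\ge1$ of the $B_F$-module $\cd$ the \emph{rank} of $B$. As in \cite{BEG}, it is the rank of the joint eigenvalue problem for $B$ at the generic eigenvalue and the generic point $x$. We keep the notation $M\supset\cd$ for the corresponding $r$-dimensional space over $K_F=\Quot B_F$.

\subsection{Principal symbols}\label{secsymb}

In the next theorem the number of operators is arbitrary, and only algebraic independence over $k$ is assumed.

\begin{theo}\label{symbols}
Let $Q_1,\ldots,Q_d\in\cd$ commute and be algebraically independent over $k$. Then $A=k[Q_1,\ldots,Q_d]$ contains $d$ operators whose principal symbols are algebraically independent over $k$.
\end{theo}

\begin{proof}
Suppose that $\gr A$ is algebraic over a polynomial ring $k[\sigma]=k[\sigma_1,\ldots,\sigma_e]$, where the $\sigma_i$ are symbols of elements of $A$ and $e<d$. Apply lemma A from appendix A to the coefficients $u_j$ of $Q_1,\ldots,Q_d$. We get a ring $T=k[\Sigma][y_1,y_2,\ldots]\subset F$ with $\gr A\subset T[\xi]$.

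Let $W_N$ be the $k$-span of the symbols of all non-zero polynomials of degree at most $N$ in the $Q_i$. Then $\dim_kW_N=\binom{N+d}{d}$. A coefficient of such a polynomial is a linear combination of products of at most $N$ derivatives $\partial^\alpha u_j$, and the sum of the $|\alpha|$ in each product is at most $N\max\ord Q_i$. By lemma A there is a constant $c$ such that $W_N$ consists of polynomials of degree at most $cN$ in $\Sigma$, the $y_i$ and the $\xi_i$.

Choose $p$ such that $T'=k[\Sigma][y_1,\ldots,y_p,\xi]$ contains $\sigma_1,\ldots,\sigma_e$. Let $\mathfrak p\subset T'$ be the preimage of a maximal ideal of $T'\otimes_{k[\sigma]}k(\sigma)$. By the Nullstellensatz $T'/\mathfrak p$ is a finitely generated domain of dimension $e$. Consider the composition
$$
\pi:T[\xi]\longrightarrow T'\longrightarrow T'/\mathfrak p,
$$
where the first map sends $y_i$ to zero for $i>p$. It is injective on $k[\sigma]$. Every non-zero ideal of $\gr A$ contains a non-zero element of $k[\sigma]$, because $\gr A$ is a domain algebraic over $k[\sigma]$. So $\pi$ is injective on $\gr A$. But $\pi(W_N)$ consists of polynomials of degree at most $cN$ in a fixed finite subset of $T'/\mathfrak p$. Hence $\dim W_N=O(N^e)$, a contradiction.
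\end{proof}

For algebraic coefficients this is the usual comparison of growth. Lemma A is needed because, in general, the derivatives of the coefficients do not lie in a finitely generated algebra.

\subsection{Geometric properties of non-elliptic rings}\label{secmain}

Let $B$ be as in lemma \ref{rank}. Besides the rank $r$ and the greatest common divisor $\delta$ of the orders we use the following invariants.

Let $\rho$ be the maximal number of symbols of operators from $B$ that are algebraically independent over $F$; thus $1\le\rho\le n$. Let $r_0$ be the rank of $F[\xi]$ as a module over $F\otimes\gr B$; this is the classical counterpart of $r$. The \emph{volume} of $B$ and its \emph{asymptotic multiplicity} at a point $z\in\dpp^{n-1}(\bar F)$ are
$$
\vol B=\limsup_{m\to\infty}\frac{n!\,\dim_kB_m}{m^n},\qquad
\nu_z(B)=\inf_{b\in B\setminus k}\frac{\mult_z\sigma(b)}{\ord b}.
$$

\begin{theo}\label{main}
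Let $B\subset\cd$ be any commutative $k$-algebra which contains $n$ independent operators.
\begin{enumerate}
\item The domains $B$ and $\gr B$ have Krull dimension $n$. Each of them becomes finitely generated after inverting one non-zero element.

\item There are an $n$-dimensional projective variety $X$ with function field $\Quot B$ and an integral divisor $C\subset X$, not contained in the singular locus, such that $\ord b$ is $\delta$ times the order of the pole of $b$ along $C$, for all $0\ne b\in B$. If $B$ is finitely generated, $X$ can be chosen to be a completion of $\Spec B$, with $C$ in the boundary. If $\gr B$ is finitely generated, one can take $X=\Proj\tilde B$ and $C=\Proj\gr B$. Then $C$ is the whole boundary, it is an ample $\dq$-Cartier divisor, and $(C^n)=\delta^n\vol B$.

\item We have
$$
r_0\le r\le 1/\vol B .
$$
The equality $r=1/\vol B$ holds if and only if $\nu_z(B)=0$ for all $z\in\dpp^{n-1}(\bar F)$, and then $r_0=r$ and $\rho=n$. If $\gr B$ is finitely generated, then
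$$
(C^n)\le\delta^n/r,
$$
with equality if and only if $B$ contains $n$ operators of positive order whose symbols have no common zero in $\dpp^{n-1}(\bar F)$.

\item Over $\bar k$ there is a dominant rational map $Y\times\dpp^{\rho-1}\dashrightarrow C$ with $\dim Y=n-\rho$. So $C_{\bar k}$ is unirational if $\rho=n$ and uniruled if $\rho\ge2$.
\end{enumerate}
\end{theo}

We call $C$ the \emph{divisor at infinity} of $B$. It is defined up to birational equivalence; when $\gr B$ is finitely generated we mean $\Proj\gr B$.

\begin{proof}
\emph{Items 1 and 2.} The function $v=-\ord/\delta$ extends to a discrete valuation of $K=\Quot B$ with value group $\mathbb Z$. Its residue field $\kappa$ consists of the quotients of homogeneous elements of $\gr B$ of equal degree. By lemma \ref{rank} the field $K$ is finitely generated of transcendence degree $n$, so $\kappa$ has transcendence degree at most $n-1$. By theorem \ref{symbols} this degree is exactly $n-1$. By Zariski's theorem \cite[ch.~VI, \S14, th.~31]{ZS}, the ring $\co_v$ of such a valuation is a localization of a finitely generated algebra $k[f_1,\ldots,f_p]$.

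Write $f_i=a_i/a_i'$ with $a_i,a_i'\in B$; then $\ord a_i\le\ord a_i'$. Let $\tilde B'\subset\tilde B$ be the subalgebra generated by the components of degree at most $m$, where $m$ exceeds the orders of $P_1$ and of all $a_i'$. These components are finite-dimensional. Put $X=\Proj\tilde B'$, and let $C$ be given by the prime ideal $\tilde B'\cap s\tilde B$. The local ring $\co_{X,C}$ is dominated by $\co_v$ and contains the $f_i$. So it equals $\co_v$, and $C$ is a divisor with the stated properties. It does not meet the open set $\{s\ne0\}=\Spec k[B_m]$, which is $\Spec B$ for large $m$ if $B$ is finitely generated.

If $\gr B$ is finitely generated, then $\tilde B'=\tilde B$ for large $m$, and we argue as in \cite{KOZ}. Choose $d$ such that $\bigoplus_jB_{jd}s^{jd}$ is generated by $B_ds^d$. In the corresponding projective embedding $X$ has degree $d^n\vol B$. The hyperplane section $s^d=0$ is supported on $C$. At the generic point of $C$ its equation is $1/b$ with $\ord b=d$, so its cycle is $(d/\delta)C$. This gives the rest of item 2.

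Now $B$ lies in the finitely generated algebra $k[V]$ of lemma \ref{rank}, which has the same field of fractions. The two rings coincide after inverting a common denominator $b\in B$ of a basis of $V$. To treat $\gr B$ in the same way, take a resolution $X'\to X$ and the strict transform $C'$ of $C$. Choose an effective divisor $E$, not containing $C'$, which bounds the poles of $V$ outside $C'$ and makes $H=C'+\delta E$ ample. Then $B_{\delta j}\subset H^0(X',jH)$. Restriction to $C'$ embeds $\gr B$ into the finitely generated domain $\bigoplus_jH^0(C',jH|_{C'})$. The fields of fractions coincide, since $\Quot\gr B$ contains $\kappa$ and a homogeneous element with $j=1$. So both $B$ and $\gr B$ have a finitely generated localization of dimension $n$ of the required form. Krull dimension is bounded by transcendence degree, and item 1 follows.

\smallskip
\emph{Item 3: the inequalities.} The domain $F\otimes\gr B$ has transcendence degree $n$ over $F$. So its map to $F[\xi]$ is injective if and only if $\rho=n$, and this is equivalent to $r_0>0$.

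For $0\ne g\in B_F$ let $\deg g$ be the least $m$ with $g\in F\otimes B_m$, and let $\bar g$ be the class of $g$ in $F\otimes\gr B$. As this ring is a domain, $-\deg$ extends to a valuation of $K_F$. For $0\neq Q\in\cd$,
\begin{equation}\label{top}
\ord(g*Q)\le\deg g+\ord Q,\quad\text{and the symbol of $g*Q$ in this degree is }\ \bar g\,\sigma(Q).
\end{equation}
Hence operators whose symbols are linearly independent over $F\otimes\gr B$ are linearly independent over $B_F$. So $r_0\le r$. Fix a basis $e_1,\ldots,e_r\in\cd_c$ of $M$ over $K_F$. The inclusion
\begin{equation}\label{incl}
W_m:=\bigoplus_j(F\otimes B_{m-c})*e_j\subset\cd_m
\end{equation}
gives $r\vol B\le1$.

\smallskip
\emph{Item 3: if $r_0<r$, then $r\vol B<1$.} Put $\|\sum g_j*e_j\|=\max\deg g_j$ for $g_j\in K_F$. Let $\co\subset K_F$ be the valuation ring of $-\deg$, and choose $t\in K$ with $\deg t=-\delta$. Then $t$ is a uniformizer of $\co$, and $\co$ contains $F$ and is stable under the $\partial_i$. Consider the finitely generated $\co$-modules
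$$
\Lambda_i=\sum_{l=0}^i\co t^l*\cd_{l\delta}\subset M .
$$
By \eqref{leib} the module $\Lambda_{i+1}$ is generated by $\Lambda_i$ and $t*(\cd_\delta\Lambda_i)$. So this chain either stabilizes or increases at every step.

Suppose that it stabilizes. Then $\|Q\|-\ord Q$ is bounded above on $\cd\setminus0$. We can therefore choose a basis $Q_1,\ldots,Q_r\in\cd$ of $M$ for which the integer
$$
\deg\det(Q_1,\ldots,Q_r)-\sum\ord Q_j
$$
is maximal, the determinant being taken in the basis $e_j$. Since $r_0<r$, there is a non-trivial homogeneous relation $\sum\bar g_j\sigma(Q_j)=0$, say with $g_1\ne0$. By \eqref{top} the operator $\sum g_j*Q_j$ has order less than $\deg g_1+\ord Q_1$. Substituting it for $Q_1$ multiplies the determinant by $g_1$. This contradicts maximality.

So the chain increases at every step. For $i\ge c$ the module $\Lambda_i$ contains $\bigoplus\co t^c*e_j$, and the quotient has length at least $i-c$. Hence some element of $\Lambda_i$ has norm $\|\cdot\|$ at least $\delta((i-c)/r-c)$. The same is then true for a generator $t^l*Q$ with $l\le i$ and $Q\in\cd_{l\delta}$. Taking $i=\lfloor m/(2\delta)\rfloor$, we find for every large $m$ an operator $Q$ with
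$$
p:=\ord Q\le m/2,\qquad \|Q\|\ge p+m/(3r).
$$
By theorem \ref{symbols} there are $b_1,\ldots,b_n\in B$ whose symbols are algebraically independent over $k$. Let $U\subset B_F$ be the $F$-span of the monomials $b^\alpha$ whose orders lie in the interval $(m-p-m/(3r),\,m-p]$. Then $\dim U\ge\varepsilon m^n$, where $\varepsilon>0$ does not depend on $m$. For $0\ne g\in U$ the number $\deg g$ lies in the same interval, so $g*Q\in\cd_m$ and $\|g*Q\|>m$. All elements of the space $W_m$ from \eqref{incl} have norm at most $m$. Thus $W_m\cap(U*Q)=0$ and
$$
r\dim B_{m-c}+\varepsilon m^n\le\binom{m+n}{n}.
$$
This proves that $r\vol B<1$.

\smallskip
\emph{Item 3: the case of equality.} Let $G\subset\bar F[\xi]$ be the image of $\bar F\otimes\gr B$. In the notation of appendix B we have $\nu_z(G)=\nu_z(B)$. The degree $d(G)$ is finite if and only if $\rho=n$, and in this case $d(G)=r_0$ and $\vol G=\vol B$. By lemma B, all $\nu_z(B)$ vanish if and only if $r_0\vol B=1$. By the two preceding steps this is equivalent to $r\vol B=1$, and it implies $r_0=r$ and $\rho=n$.

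Let $\gr B$ be generated by finitely many symbols of positive degrees at most $m_0$. If they have a common zero $z$, then $\nu_z(B)\ge1/m_0$, and every symbol of positive degree vanishes at $z$. If they have none, then all $\nu_z(B)$ vanish. In that case raise the generators to a common degree; $n$ general $k$-linear combinations of these powers have no common zero. This completes item 3.

\smallskip
\emph{Item 4.} The field $\kappa=k(C)$ lies in $F_0(\xi_2/\xi_1,\ldots,\xi_n/\xi_1)$ for a finitely generated subfield $F_0=k(Z)$ of $F$. The varieties $Z$ and $C$ are geometrically integral, since $F/k$ is regular. We get a dominant rational map $\varphi:Z\times\dpp^{n-1}\dashrightarrow C$. At a general $\bar k$-point $d\varphi$ is surjective, and by the definition of $\rho$ it has rank $\rho-1$ along the second factor. Through the two projections of this point choose a subvariety $Y\subset Z_{\bar k}$ and a linear subspace $\dpp^{\rho-1}$ such that $d\varphi$ is an isomorphism on the tangent space of $Y\times\dpp^{\rho-1}$, with $Y$ smooth at that point.
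\end{proof}

\begin{nt}
By lemma \ref{indep} every elliptic ring $B\subset D$ satisfies the hypothesis of the theorem. Comparing item 3 with \eqref{koz}, we see that $r=\rk\cl$ for such a ring. One cannot replace independence by algebraic independence over $k$: for $n=2$ the ring $k[\partial_2,x_1\partial_2,e^{x_1}\partial_2]$ has dimension $3$.
\end{nt}

\begin{nt}
The localization in item 1 is necessary even for maximal commutative rings. The ring of Kasman and Previato \cite{KP} is conjugate to $k+(\partial_1\partial_2-c)^3k[\partial_1,\partial_2]$, with $k=\mathbb C$. It has $r=\vol B=1$, although all its symbols of positive degree are divisible by $\xi_1\xi_2$. So asymptotic multiplicities are really needed in item 3.

Both inequalities of item 3 can be strict when $\rho=n$. For $B=k[\partial_1+\partial_2^2,\partial_2^3]$ one has $\gr B=k[\xi_2^2,\xi_2^3,\xi_1\xi_2^4]$, and the three numbers are $1$, $3$ and $5$.
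\end{nt}

\section{Divisors at infinity}\label{sec3}

In this section $k$ is algebraically closed. We construct rings $B\subset D$ whose divisor at infinity is not unirational. In all of them $\gr B$ is finitely generated, so $C$ is the whole boundary and is ample, as in the elliptic case. The basic examples have rank one. A commutative ring containing a ring of rank one has the same field of fractions, so the effect does not disappear when the ring is enlarged.

\subsection{Ruled divisors}

The first construction shows that nothing can be said about the variety $Y$ in item 4 of theorem \ref{main} when $\rho\ge2$.

\begin{theo}\label{ruled}
Let $2\le\rho<n$, and let $Y$ be any variety of dimension $n-\rho$. There are independent operators $P_1,\ldots,P_n\in D$ such that $B=k[P_1,\ldots,P_n]$ has rank one and the given invariant $\rho$, the ring $\gr B$ is finitely generated, and $C$ is birational to $Y\times\dpp^{\rho-1}$.
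\end{theo}

\begin{proof}
Adjoining the derivative in a new variable raises $n$ and $\rho$ by one and, birationally, multiplies $C$ by $\dpp^1$. So let $\rho=2$. We may assume that $Y\subset\mathbb A^{n-1}$ is given by an irreducible polynomial $f(\eta)$ of degree $d$, with $f(0)=0$ and $f_{n-1}(0)\ne0$. Here and below subscripts on $f$ and $S$ denote partial derivatives. Formally $Y$ is a graph $\eta_{n-1}=\phi(\eta_1,\ldots,\eta_{n-2})$. The Cauchy problem
$$
S_{n-1}=\phi(S_1,\ldots,S_{n-2}),\qquad S|_{x_{n-1}=0}=\tfrac12(x_1^2+\ldots+x_{n-2}^2)
$$
has a solution $S\in k[[x_1,\ldots,x_{n-1}]]$, found recursively in powers of $x_{n-1}$. The series $S_1,\ldots,S_{n-2}$ are algebraically independent by the initial condition. Hence $k(S_1,\ldots,S_{n-1})\simeq k(Y)$. Put
$$
P_i=\partial_i+S_i\,\partial_n^2\quad(i<n),\qquad P_n=\partial_n .
$$
These operators commute. Filtering $\cd$ by the order in $\partial_1,\ldots,\partial_{n-1}$, we see that the $P^\alpha$ form an $F$-basis of $\cd$. So the $P_i$ are independent and $r=1$.

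Let $g(p)=p_n^{2d}f(p_1/p_n^2,\ldots,p_{n-1}/p_n^2)$. This polynomial is irreducible, since it is so after inverting $p_n$ and is not divisible by $p_n$. Expand the operator $Q=g(P)$. A term in which exactly $j$ of the factors $P_i$, $i<n$, contribute their summand $\partial_i$ has order at most $2d-j$. The terms with $j=0$ cancel, because $f(S_1,\ldots,S_{n-1})=0$. Therefore
$$
\sigma(Q)=\xi_n^{2d-2}\,\tau,\qquad \tau=\sum_{i<n}f_i(S_1,\ldots,S_{n-1})\,\xi_i\ne0 .
$$
The map $k[p,w]\to F[\xi]$ given by $p_i\mapsto\sigma(P_i)$, $w\mapsto\sigma(Q)$ has image of dimension $n$, so its kernel is $(g)$. Give $p_1,\ldots,p_{n-1},p_n,w$ the weights $2,\ldots,2,1,2d-1$, and write $0\neq b\in B$ as a polynomial of least weight in $P_1,\ldots,P_n,Q$. Its leading form is not divisible by $g$, for otherwise the relation $g(P)=Q$ would lower the weight. Hence $\gr B=k[p,w]/(g)$. It follows that $\rho=2$ and $k(C)=k(Y)(\tau/\xi_n)$.
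\end{proof}

\subsection{Moving the marked point}

For $\rho=1$ we use the classical construction of commuting ordinary differential operators \cite{Kr}, \cite{SW}, and let the marked point depend on one more variable $y$. The operator $H$ below is an additional symmetry of the kind introduced by Orlov and Schulman \cite{OS}. Its relation to deformations of a pointed curve is due to Grinevich and Orlov \cite{GO}. We include a proof of what we need.

Let $\Gamma$ be a smooth projective curve, $u$ a local parameter at a point of $\Gamma$, and $\gamma\in yk[[y]]$. The equation $u=\gamma(y)$ defines a section $q$ of $\Gamma_{k[[y]]}$ through this point. Let $\ca$ be the ring of functions on the affine scheme $\Gamma_{k[[y]]}\setminus q$, and let $\theta$ be the derivation of $\ca$ induced by $d/dy$ and equal to zero on $\co_\Gamma$. Expansion in $z=u-\gamma(y)$ gives $\ca\subset k[[y]]((z))$, and $\theta$ becomes $\partial_y-\gamma'\partial_z$.

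\begin{lemma}\label{move}
There are a homomorphism of $k[[y]]$-algebras $\ca\to k[[x,y]][\partial_x]$, $a\mapsto L_a$, and an operator $H\in k[[x,y]][\partial_x]$ such that
$$
[\partial_y-H,L_a]=L_{\theta a},
$$
and the leading term of $L_a$ is $c\,\partial_x^m$ whenever the expansion of $a$ starts with $cz^{-m}$.
\end{lemma}

\begin{proof}
Take a line bundle on $\Gamma$ with $H^0=H^1=0$ and trivialize it near the chosen point. Let $W\subset k[[y]]((z))$ be the module of sections of its pull-back to $\Gamma_{k[[y]]}\setminus q$. It is stable under $\ca$ and $\theta$, and the vanishing of cohomology gives $k[[y]]((z))=W\oplus k[[y,z]]$. Inside $k[[y]]((z))[[x]]$ put
$$
\mathcal W=W[[x]]\cap e^{x/z}k[[x,y]]((z)).
$$
This space is stable under $\ca$, $\theta$ and $k[[x,y]][\partial_x]$.

An element $e^{x/z}\varphi\in\mathcal W$ exists and is unique for every prescribed polar part $\varphi_-$ of $\varphi$. Indeed, write $\varphi=\varphi_-+\sum x^j\varphi_j$ with $\varphi_j\in k[[y,z]]$. The coefficient of $x^j$ in $e^{x/z}\varphi$ is $\varphi_j$ plus an expression in $\varphi_-,\varphi_0,\ldots,\varphi_{j-1}$, and exactly one choice of $\varphi_j$ puts it in $W$.

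Let $\psi\in\mathcal W$ have polar part $z^{-1}$. The polar part of $\partial_x^m\psi$ starts with $z^{-m-1}$. So $\mathcal W$ is the free $k[[x,y]][\partial_x]$-module generated by $\psi$. Define $L_a$ and $H$ by $L_a\psi=a\psi$ and $H\psi=\theta\psi$. Then $a\mapsto L_a$ is a homomorphism with the stated leading terms. Applying $\theta$ to $L_a\psi=a\psi$ gives $[\partial_y,L_a]+L_aH=L_{\theta a}+HL_a$.
\end{proof}

\subsection{Divisors dominated by products of curves}

\begin{theo}\label{curves}
Let $n\ge2$, and let $Y=\Gamma_1\times\ldots\times\Gamma_{n-1}$ be a product of smooth projective curves.
\begin{enumerate}
\item There is a commutative ring $B\subset D$ of rank one, containing $n$ independent operators, such that $\gr B$ is finitely generated and $C\simeq Y$.
\item Every projective variety of dimension $n-1$ that is rationally dominated by $Y$ is isomorphic to the divisor at infinity of a subring $B'\subset B$ which contains $n$ independent operators and has finitely generated $\gr B'$.
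\end{enumerate}
In particular, for $n=2$ every integral projective curve is a divisor at infinity.
\end{theo}

\begin{proof}
\emph{The operators.} Put $y=x_n$ and choose series $\gamma_1,\ldots,\gamma_{n-1}\in yk[[y]]$ algebraically independent over $k$. Apply lemma \ref{move} to $\Gamma_i$, $\gamma_i$ and the variable $x_i$. We get sections $q_i$, parameters $z_i$, rings $\ca_i$ and operators $H_i$. Now let $\ca$ be the tensor product of the $\ca_i$ over $k[[y]]$, with its derivation $\theta$. It is the ring of functions on an affine open subset of $Y_{k[[y]]}$. We obtain a homomorphism $f\mapsto L_f$ from $\ca$ to $D$, and the operator $\nabla=\partial_y-\sum H_i$ satisfies $[\nabla,L_f]=L_{\theta f}$.

Each $\ca_i[1/y]$ has a basis over $k((y))$ with distinct pole orders. The products of these basis elements give operators whose symbols are non-zero multiples of distinct monomials in $\xi$. This has two consequences.
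\begin{itemize}
\item[(a)] Elements of $\ca$ that are linearly independent over $k((y))$ give operators that are linearly independent over $F$.
\item[(b)] The symbol $\sigma(L_f)$ is obtained from the homogeneous part of lowest degree of the Laurent expansion of $f$ by the substitution $z_i=1/\xi_i$.
\end{itemize}
Using (a) and the order in $\partial_y$, we see that the skew polynomial ring $\ca[\nabla;\theta]$ embeds into $D$. It also lies in $(\Quot\ca)[\nabla;\theta]$. The field $k(Y)\subset\Quot\ca$ is central in the latter ring, because $\theta$ kills it.

Let $Z$ be an effective ample divisor on $Y$, and let $I\subset\ca$ be the ideal of its pull-back. Then $\theta I\subset I$. Choose $0\ne h\in I$ and put $\mu=h\nabla$. By induction $\mu^m\in\sum_jI^m\nabla^j$. We have $aI^m\subset\ca$ for every function $a\in H^0(Y,mZ)\subset k(Y)$. Hence
$$
B=\bigoplus_{m\ge0}H^0(Y,mZ)\,\mu^m\subset\ca[\nabla;\theta]\subset D
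$$
is a commutative ring of PDOs, isomorphic to the section ring of $Z$.

\smallskip
\emph{The symbols.} Since the $\gamma_i$ are algebraically independent, $q=(q_1,\ldots,q_{n-1})\in Y(k((y)))$ lies over the generic point of $Y$. So every $0\ne a\in k(Y)$ is regular at $q$, and $a(q)\ne0$. Write $a=f/f'$ with $f,f'\in\ca$. By (b) we have $\sigma(L_f)=a(q)\sigma(L_{f'})$. For $a\in H^0(Y,mZ)$ the identity $L_{f'}\cdot a\mu^m=L_f\,\mu^m$ now gives
$$
\sigma(a\mu^m)=a(q)\,\sigma(\mu)^m .
$$
As $\ord\mu>0$, the order filtration is the one defined by the grading. Thus $\gr B\simeq B$ is finitely generated and $\Proj\gr B=Y$.

\smallskip
\emph{Independence.} Suppose that $\sum f_{mj}\,a_{mj}\mu^m=0$, where $f_{mj}\in F$ and the $a_{mj}$ form a basis of $H^0(Y,mZ)$ for each $m$. For the largest $m$ that occurs, the coefficient of $\partial_y^m$ is $\sum_jf_{mj}L_{a_{mj}h^m}$. The elements $a_{mj}h^m$ are linearly independent over $k((y))$, so these $f_{mj}$ vanish by (a). Hence $g\mapsto g*1$ is injective on $B_F$. So any $n$ elements of $B$ that are algebraically independent over $k$ are independent.

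\smallskip
\emph{The rank.} It suffices to show that the line $\ell=K_F*1\subset M$ is stable under all $\partial_i$. By \eqref{leib} this can be checked on one non-zero vector of $\ell$ for each $i$. The field $K_F$ contains $k((y))\otimes k(Y)$, hence also $\ca$. Write $f\in\ca$ as $g_1/g_2$ with $g_1,g_2\in k[[y]]\otimes H^0(Y,mZ)$. Then $(g_2\mu^m)*L_f=(g_1\mu^m)*1$, that is, $L_f=f*1\in\ell$.

Let $i<n$, and let $a\in\ca_i$ have a pole. The elements $a^j*\partial_i=\partial_iL_a^j$ lie in $F[\partial_i]$. By the Riemann--Roch theorem the $F$-span of the operators $L_f$, $f\in\ca_i$, has finite codimension in $F[\partial_i]$. So $g*\partial_i\in\ell$ for a non-trivial $F$-linear combination $g$ of powers of $a$, and $g\neq0$ because $g*1\ne0$. Thus $\partial_i\in\ell$. Therefore $\ell$ is stable under $\partial_i$, and hence under $H_i$. Finally,
$$
\partial_yL_h=\mu+L_{\theta h}+\sum H_iL_h\in\ell .
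$$
This proves item 1.

\smallskip
For item 2, embed the given variety into $\dpp^N$. The rational map from $Y$ is defined by sections $a_0,\ldots,a_N\in H^0(Y,mZ)$ for some $m\ge1$. The graded subring $B'=k[a_0\mu^m,\ldots,a_N\mu^m]$ is the homogeneous coordinate ring of this variety. It has dimension $n$, and $\gr B'\simeq B'$.
\end{proof}

Theorem \ref{curves} covers, for example, all abelian varieties. By theorem \ref{ruled} every variety is birational to a divisor at infinity after multiplication by $\dpp^1$. We were not able to remove this factor in general.

\begin{pb}\label{problem}
Let $n\ge3$. Is every variety of dimension $n-1$ birational to the divisor at infinity of a commutative ring in $\cd$ containing $n$ independent operators?
\end{pb}

\section*{Appendix A. Degrees of derivatives}

The proof of the following lemma is the reduction with respect to a ranking, familiar from differential algebra \cite[ch.~I]{Ko}, with control of the degrees.

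\begin{lemmaA}
Let $u_1,\ldots,u_p\in F$. There are a finite set $\Sigma\subset F$, an at most countable family $y_1,y_2,\ldots\in F$ algebraically independent over $k[\Sigma]$, and a constant $c$ with the following property. Every derivative $\partial^\alpha u_j$ is a polynomial over $k$ of degree at most $c(1+|\alpha|)$ in the elements of $\Sigma$ and the $y_i$.
\end{lemmaA}

\begin{proof}
For an index $w=(\alpha,j)$ put $u_w=\partial^\alpha u_j$ and $w+\beta=(\alpha+\beta,j)$. Choose positive real numbers $a_1,\ldots,a_p,b_1,\ldots,b_n$ linearly independent over $\dq$, and put $h(w)=a_j+\sum b_i\alpha_i$. The function $h$ is injective, and it has finitely many values below any bound. Call $w$ \emph{dependent} if $u_w$ is algebraic over the field generated over $k$ by the $u_{w'}$ with $h(w')<h(w)$. If no index is dependent, there is nothing to prove. Otherwise, by Dickson's lemma, there is a finite set $J$ of dependent indices such that every dependent index has the form $l+\beta$ with $l\in J$.

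For $l\in J$ clear the denominators in the minimal polynomial of $u_l$. We get a polynomial relation $G_l=0$ over $k$ between the $u_w$ with $h(w)\le h(l)$, whose derivative $s_l\in F$ with respect to $u_l$ is non-zero. Apply $\partial^\beta$, $\beta\ne0$, to this relation. By the Leibniz rule $s_lu_{l+\beta}$ is a $k$-linear combination of products
\begin{equation}\label{prod}
u_{w_1+\beta_1}\cdots u_{w_g+\beta_g},\qquad g\le\deg G_l,\quad h(w_i)\le h(l),\quad \sum\beta_i=\beta,\quad (w_i,\beta_i)\ne(l,\beta).
\end{equation}
Only finitely many indices $w_i$ occur. So there is $\varepsilon\in(0,1]$, independent of $l$ and $\beta$, with $h(w_i+\beta_i)\le h(l+\beta)-\varepsilon$ for every factor.

Put $g_0=\max_J\deg G_l$, $h_0=1+\max_Jh(l)$, $c_0=(g_0+1)/\varepsilon$ and $\omega(w)=c_0(h(w)-h_0)$. Let $\Sigma$ consist of the $s_l^{-1}$ and of the $u_w$ with $h(w)\le h_0+1$. Let the $y_i$ be the elements $u_w$ for which $h(w)>h_0+1$ and $w$ is not dependent. They are algebraically independent over $k[\Sigma]$.

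We show by induction on $h(w)$ that $u_w$ is a polynomial of degree at most $\max(1,\omega(w))$ in these elements. Only the case $w=l+\beta$ with $l\in J$ and $h(w)>h_0+1$ needs a proof. In a product \eqref{prod} let $I$ be the set of $i$ with $\omega(w_i+\beta_i)>1$. We claim that
$$
\sum_{i\in I}\omega(w_i+\beta_i)\le\omega(w)-g_0-1 .
$$
If $I$ is empty, this holds because $\omega(w)>c_0\ge g_0+1$. If $|I|=1$, the left side is at most $\omega(w)-c_0\varepsilon$. If $|I|\ge2$, it is at most $\omega(w)+(|I|-1)\omega(l)$, and $\omega(l)\le-c_0$. So each product has degree at most $\omega(w)-1$, and it remains to multiply by $s_l^{-1}$.
\end{proof}

\section*{Appendix B. Subalgebras of maximal volume}

The lemma below belongs to the theory of graded linear series; see \cite{CJ}, \cite{Me} for closely related results. We prove it in the form used above.

Let $\Omega$ be an algebraically closed field of characteristic zero, and let $G\ne\Omega$ be a graded subalgebra of $\Omega[\xi_1,\ldots,\xi_n]$. Put
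$$
d(G)=[\Omega(\xi):\Quot G],\qquad \vol G=\limsup\frac{n!\dim G_{\le m}}{m^n},\qquad \nu_z(G)=\inf\frac{\mult_zg}{\deg g},
$$
where $z\in\dpp^{n-1}(\Omega)$ and $g$ runs over the non-zero forms of positive degree in $G$.

We use Izumi's inequality \cite{Iz}, \cite{Re}. If $w$ is a divisorial valuation whose centre on a smooth variety contains a closed point $z$, then there is a constant $c$ with $w(f)\le c\mult_zf$ for all non-zero $f$ regular at $z$.

\begin{lemmaB}
One has $\nu_z(G)=0$ for all $z$ if and only if $d(G)$ is finite and $d(G)\vol G=1$.
\end{lemmaB}

\begin{proof}
Let $d=d(G)$ be finite. Choose forms $e_1,\ldots,e_d$ of degree at most $c$ that are linearly independent over $G$. The space $\bigoplus G_{\le m-c}\,e_j$ consists of polynomials of degree at most $m$, so $d\vol G\le1$. Suppose that $\nu=\nu_z(G)>0$, say for $z=(1:0:\ldots:0)$. Then this space involves only monomials $\xi^\alpha$ with $\alpha_2+\ldots+\alpha_n\ge\nu(|\alpha|-c)$. A positive proportion of all monomials is excluded, and $d\vol G<1$.

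Now let all $\nu_z(G)$ vanish, and fix $\varepsilon\in(0,1)$. We construct algebraically independent forms $g_1,\ldots,g_n\in G$ of degrees $m_1,\ldots,m_n$ one at a time. Put $\Omega_j=\Omega(g_1,\ldots,g_j)$, and let $V_j\subset\dpp^n_{\Omega_j}$ be the closure of the generic fibre of $(g_1,\ldots,g_j):\mathbb A^n\to\mathbb A^j$. It is integral of dimension $n-j$, with function field $\Omega(\xi)$. We require that
\begin{equation}\label{bez}
\deg V_j\ge(1-\varepsilon)^jm_1\cdots m_j .
\end{equation}
This holds for $V_0=\dpp^n$.

Let $j<n$, and let $H=\sum a_iE_i$ be the pull-back of the hyperplane at infinity to the normalization of $V_j$. The valuation $w_i$ of the prime divisor $E_i$ has residue field of transcendence degree $n-1$ over $\Omega$. So it is a divisorial valuation of $\Omega(\xi)$, centred in the hyperplane at infinity of $\dpp^n_\Omega$. We have $a_i=-\min_lw_i(\xi_l)$. Take $l$ for which the minimum is attained and a closed point $z_i$ of the centre at which $\xi_l\ne0$. For a form $g$ of degree $m$, Izumi's inequality for $g/\xi_l^m$ gives
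$$
-w_i(g)\ge ma_i-c_i\mult_{z_i}g .
$$
Since $\nu_{z_i}(G)=0$, some form $g\in G$ of positive degree satisfies $-w_i(g)\ge(1-\varepsilon)a_i\deg g$. Raise these forms to a common degree $m_{j+1}$, and let $g_{j+1}$ be a general linear combination of the powers. It satisfies the last inequality for all $i$ at once. In particular it has a pole, so it is transcendental over $\Omega_j$. The generic member of the pencil $g_{j+1}=\mathrm{const}$ is linearly equivalent to the polar divisor of $g_{j+1}$. Hence
$$
\deg V_{j+1}=\sum_i-w_i(g_{j+1})\,(H^{n-j-1}\cdot E_i)\ge(1-\varepsilon)m_{j+1}\deg V_j ,
$$
which proves \eqref{bez}.

For $j=n$ we have $\deg V_n=[\Omega(\xi):\Omega_n]$. So $d=d(G)$ is finite, and $G$ contains a free graded $\Omega[g_1,\ldots,g_n]$-module of rank $\deg V_n/d$. By \eqref{bez} this gives $\vol G\ge(1-\varepsilon)^n/d$, and $\varepsilon$ was arbitrary.
\end{proof}

\end{document}
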